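# Non-Exclusive Notifications: An Elementary Proof of the $(1-1/e)$ Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ride-hailing platform may offer one request to several drivers and award it to the first who accepts, or to the best. Ekbatani et al. (2026) showed that a deterministic polynomial-time algorithm earns a $(1-1/e)$ fraction of an ex-ante linear program under both rules at once. We give a simpler proof of this theorem, for the same algorithm and including its edgewise guarantee. The core of the proof is a pair of inequalities about reciprocals of integers, each obtained by replacing a denominator with its smallest value. No integrals, derivatives or thresholds are involved. The theorem also leads to a short proof of their approximation scheme for a single rider.

## 1. Introduction

Drivers on a ride-hailing platform are free to turn requests down. Under *non-exclusive dispatch (NED)*, the platform protects itself by sending each request to a set of drivers, with no driver receiving two requests. Several drivers may then accept the same ride, and the tie is commonly settled in one of two ways:

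- *First Acceptance (FA):* the earliest acceptor wins.
- *Best Acceptance (BA):* the acceptor with the highest matching score wins.

FA is the harder rule to optimize, because a poor match can take the ride away from a good one. Ekbatani et al. (2026) nevertheless obtain a $(1-1/e)$-approximation under FA, under BA, and under the $k$-Accept protocols between them. Their algorithm rounds a linear program (LP) after scaling each matching marginal $y$ by $1-y/3$.

Their analysis writes a driver's winning probability as an integral of a product. It replaces the factors by exponentials, using a Taylor bound and integration by parts, and then minimizes a transcendental function by differentiation. The algorithm itself involves only counting acceptors, which suggests a question:

> *Can the guarantee be read directly from the number of drivers who accept?*

### 1.1 Our Contributions

**An elementary proof for multiple riders (Section 3).** Fix a rider, let $y_d$ be the LP marginal of driver $d$, and let $N$ be the number of drivers who are notified and accept. We prove that

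$$
\Pr(d\text{ wins})\ \ge\ y_d\,\mathbb E\Big[\frac1{1+N}\Big]\ \ge\ y_d\Big(1-\frac1e\Big).
$$

The first inequality says that attenuation costs a driver no more than competing against an independent copy of itself would. It makes the loss factor the same for all drivers, so there is no function of $y_d$ left to minimize. The second is a comparison with a Poisson variable that uses only its first two moments. Each takes a few lines of algebra.

This recovers the main theorem of Ekbatani et al. in full: the edgewise bound, the randomized guarantee and the deterministic guarantee (their Proposition 4.3 and Theorems 4.4 and 4.6). The LP, the algorithm and the derandomization are theirs. Our contribution is the proof of Lemma 3.2.

**A shorter PTAS for one rider (Section 4).** We observe that a driver whose score is at least the LP value can always be added without loss. This replaces the threshold-stability lemma, the three-way structure and the threshold guessing behind their polynomial-time approximation scheme (PTAS, their Theorem 3.2).

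The only outside fact we use is that LPs can be solved in polynomial time.

### 1.2 Further Related Work

**Contention resolution.** For a single rider, the edgewise bound describes a random-order contention resolution scheme for one item. Lee and Singla (2018) reach $1-1/e$ with an attenuation that depends on the arrival time. That option is unavailable here, since notifications go out before anyone responds. Brubach et al. (2021) study time-independent attenuation through convexity.

Closest to our proof, besides the source paper, is Dughmi et al. (2026, Section 3.1). They attenuate by $1-y/e$, and they also use an integral representation, integration by parts, a Taylor bound and a final one-variable inequality. From these two papers we keep the Lindeberg-style idea of swapping in Poisson variables one at a time. For general capacities, Dughmi et al. also pass through a lower bound common to all elements, which they analyze with a theorem of Hoeffding.

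**Posted prices and static thresholds.** The weighted guarantee for one rider is the Bernoulli selection lemma of Correa et al. (2017). It also follows from the single-threshold method of Ehsani et al. (2018); see Arnosti and Ma (2022) for the ex-ante benchmark. The quantity $\mathbb E[1/(1+N)]$ is the acceptance rate in the latter paper.

The threshold route needs a score-dependent cutoff with randomized tie-breaking, a split of the reward into revenue and surplus, and an integral or extremal estimate of the acceptance rate. It also discards low-score drivers altogether, so it does not give the edgewise bound.

**Broadcast offers.** Cominetti et al. (2010) studied the single-rider problem as a last-minute offer problem and gave an earlier PTAS. El Housni and Hennebelle (2026) obtain a factor of $1/2$ for multiple riders that holds even if the worst acceptor wins.

### 1.3 Organization

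Section 2 sets up the model. Section 3 proves the main theorem, Section 4 derives the PTAS, and Section 5 concludes.

## 2. Preliminaries

**Riders, drivers and notification sets.** There are riders $\mathcal R=[m]$ and drivers $\mathcal D=[n]$. Each pair has a rational score $w_{r,d}\in[0,1]$ and a rational acceptance probability $p_{r,d}\in[0,1]$. The platform picks disjoint sets $S_r\subseteq\mathcal D$. Each $d\in S_r$ accepts rider $r$ independently with probability $p_{r,d}$. Responses arrive in uniformly random order, independently of the decisions.

**Protocols and welfare.** Under *$k$-Accept*, a ride goes to the highest-scoring driver among its first $k$ acceptors, or among all of them if there are fewer. FA is the case $k=1$ and BA is the case $k=\infty$. Let $F_r^k(S)$ be the expected score of the winner when $S$ is notified, with score $0$ if nobody accepts. Let $\mathrm{OPT}_k$ be the maximum of $\sum_r F_r^k(S_r)$ over disjoint sets. The first acceptor is a candidate under every protocol, so

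$$
F_r^k(S)\ \ge\ F_r^{\mathrm{FA}}(S)\qquad\text{for all }k,\ r,\ S. \tag{1}
$$

**Evaluating FA.** Under FA the winner is uniform among the acceptors. Suppose that the indicators $X_d$ of "$d$ is notified about $r$ and accepts" are independent, with means $u_d$. Then

$$
\Pr(d\text{ wins }r)=u_d\,\mathbb E\bigg[\frac1{1+\sum_{\ell\ne d}X_\ell}\bigg]. \tag{2}
$$

The distribution of $\sum_{\ell\neq d}X_\ell$ is given by the coefficients of $\prod_{\ell\ne d}(1-u_\ell+u_\ell t)$. Hence (2) can be computed exactly in polynomial time.

## 3. Multi-Rider NED Notifications

### 3.1 The Ex-Ante Relaxation

Let $\mathrm{LP}$ be the value of

$$
\max_{x,y\ge0}\ \sum_{r,d}w_{r,d}\,y_{r,d}
\quad\text{s.t.}\quad
y_{r,d}\le p_{r,d}\,x_{r,d}\ \ \forall r,d,\qquad
\sum_r x_{r,d}\le1\ \ \forall d,\qquad
\sum_d y_{r,d}\le1\ \ \forall r .
$$

**Proposition 3.1 (LP bound).** *For every $k$, $\mathrm{LP}\ge\mathrm{OPT}_k$.*

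*Proof.* Given disjoint sets, put $x_{r,d}=\mathbb I\{d\in S_r\}$ and $y_{r,d}=\Pr(d\text{ wins }r)$. The three constraints hold because a winner must be notified and accept, the sets are disjoint, and a ride has at most one winner. The objective equals the welfare. $\square$

### 3.2 Rounding with Attenuation

> **Algorithm 1 (Ekbatani et al. 2026).** Compute an optimal LP solution $(x^*,y^*)$ and put $u_{r,d}=y^*_{r,d}(1-y^*_{r,d}/3)$. Independently for each driver $d$, set $R_d=r$ with probability $u_{r,d}/p_{r,d}$, and $R_d=\varnothing$ with the remaining probability. Return $S_r=\{d:R_d=r\}$.

Here $0/0=0$. The probabilities are valid because $\sum_r u_{r,d}/p_{r,d}\le\sum_r x^*_{r,d}\le1$. The analysis rests on one lemma.

**Lemma 3.2 (Key lemma).** *Let $y_1,\dots,y_n\ge0$ have sum at most $1$. Let $X_d\sim\mathrm{Bern}(y_d-y_d^2/3)$ be independent, and let $N=\sum_dX_d$. Then for every $d$,*

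$$
\Big(1-\frac{y_d}3\Big)\,\mathbb E\Big[\frac1{1+N-X_d}\Big]\ \ge\ \mathbb E\Big[\frac1{1+N}\Big]\ \ge\ 1-\frac1e .
$$

*Proof.* Fix $d$, and write $y=y_d$ and $X=X_d$. Since $X\in\{0,1\}$, every integer $j\ge1$ satisfies

$$
\mathbb E\Big[\frac1{j+X}\Big]=\frac1j-\frac{y-y^2/3}{j(j+1)}. \tag{3}
$$

*Step 1: the first inequality.* By (3),

$$
\frac{1-y/3}{j}-\mathbb E\Big[\frac1{j+X}\Big]
=\frac y3\cdot\frac{2-y-j}{j(j+1)}
\ \ge\ \frac y3\cdot\frac{2-y-j}{2}.
$$

The last step is an equality for $j=1$, and for $j\ge2$ it holds because the numerator is nonpositive. Now average over $j=1+N-X$. This variable is independent of $X$ and has mean at most $1+\sum_{\ell\ne d}y_\ell\le2-y$, so the right side has nonnegative mean.

*Step 2: the second inequality.* For integers $j\ge1$ and $z\ge0$,

$$
\frac1{j+z}
=\frac1j-\frac1{j(j+1)}\Big(z-\frac{z(z-1)}{j+z}\Big)
\ \le\ \frac1j-\frac1{j(j+1)}\Big(z-\frac{z(z-1)}3\Big),
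$$

because either $z(z-1)=0$ or $j+z\ge3$. A Poisson variable $Z$ of mean $y$ has $\mathbb E[Z(Z-1)]=y^2$. Taking expectations at $z=Z$ and comparing with (3) gives

$$
\mathbb E\Big[\frac1{j+Z}\Big]\le\mathbb E\Big[\frac1{j+X}\Big]. \tag{4}
$$

Replace $X_1,\dots,X_n$, one at a time, by independent Poisson variables of means $y_1,\dots,y_n$. Conditioning on the other summands and applying (4) shows that no replacement increases $\mathbb E[1/(1+N)]$. Neither does adding a further independent Poisson variable of mean $1-\sum_\ell y_\ell$. The sum is now Poisson with mean $1$, so

$$
\mathbb E\Big[\frac1{1+N}\Big]\ \ge\ \sum_{z\ge0}\frac{e^{-1}}{(z+1)!}=1-\frac1e. \qquad\square
$$

**Theorem 3.3 (Edgewise and welfare guarantees).** *Under Algorithm 1 and FA, every pair $(r,d)$ is matched with probability at least $(1-1/e)\,y^*_{r,d}$. Under every $k$-Accept protocol, the expected welfare is at least $(1-1/e)\,\mathrm{LP}\ge(1-1/e)\,\mathrm{OPT}_k$.*

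*Proof.* Fix $r$. The events "$d$ is notified about $r$ and accepts" are independent across drivers and have probabilities $u_{r,d}$. Formula (2) and Lemma 3.2, with $y_d=y^*_{r,d}$, give the first claim. Multiplying by $w_{r,d}$ and summing gives the welfare bound under FA. Inequality (1) and Proposition 3.1 give the rest. $\square$

**Remark (Why one third).** The two steps single out the constant. Suppose we attenuate by $1-cy$ instead. For a lone driver with $y=1$, the inequality of Step 1 reads $1-c\ge(1+c)/2$, which forces $c\le1/3$. For $j=1$, inequality (4) reads $1-y/2+y^2/6+O(y^3)\le1-y/2+cy^2/2$, which forces $c\ge1/3$.

### 3.3 Derandomization

The last step is the usual method of conditional expectations.

> **Algorithm 2 (Ekbatani et al. 2026).** For $d=1,\dots,n$, fix $R_d$ at a value in $\mathcal R\cup\{\varnothing\}$ that maximizes the expected FA welfare, with $R_1,\dots,R_{d-1}$ already fixed and $R_{d+1},\dots,R_n$ drawn as in Algorithm 1. Return $S_r=\{d:R_d=r\}$.

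**Theorem 3.4 (Main theorem).** *Algorithm 2 runs in polynomial time under any deterministic tie-breaking order. It returns disjoint sets such that, for all $k$ simultaneously,*

$$
\sum_{r}F_r^k(S_r)\ \ge\ \Big(1-\frac1e\Big)\mathrm{LP}\ \ge\ \Big(1-\frac1e\Big)\mathrm{OPT}_k .
$$

*Proof.* By Theorem 3.3, the expected FA welfare starts at $(1-1/e)\mathrm{LP}$ or more. Just before $R_d$ is fixed, it is a weighted average of the $m+1$ values being compared, so choosing the largest does not lower it. At the end it equals $\sum_rF_r^{\mathrm{FA}}(S_r)$. Now apply (1) and Proposition 3.1.

Each value being compared can be computed from (2). For a given rider $r$, the indicators remain independent, with mean $p_{r,\ell}\,\mathbb I\{R_\ell=r\}$ if driver $\ell$ is fixed and $u_{r,\ell}$ otherwise. The algorithm therefore solves one LP and makes $n(m+1)$ polynomial-time evaluations. $\square$

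In particular, the optimal FA welfare is at least $1-1/e$ times the optimal BA welfare.

## 4. Single-Rider NED Notifications

We now take one rider under FA, drop the index $r$, and write $F$ for the valuation and $\mathrm{OPT}$ for its maximum. The LP value becomes

$$
L=\max\Big\{\sum_dw_dy_d:\ 0\le y_d\le p_d,\ \sum_dy_d\le1\Big\}.
$$

Theorem 3.4 gives $\mathrm{OPT}\ge L/2$. If $L=0$, every set is optimal, so assume $L>0$.

> **Algorithm 3.** Index the drivers so that $p_1\ge\dots\ge p_n$. Let $H=\{d:w_d\ge L\}$ and $\eta=\delta L/2$. Split the drivers outside $H$ into classes according to $\lfloor w_d/\eta\rfloor$. Return the best set $\hat S$ that consists of $H$ and a possibly empty initial segment of each class.

**Theorem 4.1 (PTAS).** *For $\delta\in(0,1)$, Algorithm 3 runs in time $n^{O(1/\delta)}$ and satisfies $F(\hat S)\ge(1-\delta)\,\mathrm{OPT}$.*

The marginal formula in the next lemma, and the exchange argument that follows it, appear in Ekbatani et al. The added ingredient is the bound $\tau\le L$.

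**Lemma 4.2 (Marginal values).** *For every set $S$ there are numbers $\beta>0$ and $\tau\le L$ such that*

$$
F(S\cup\{d\})-F(S)=p_d\,\beta\,(w_d-\tau)\qquad\text{for all }d\notin S.
$$

*Proof.* Let $X_\ell$, for $\ell\in S$, be the acceptance indicators, and let $N$ be their sum. Let $V=\sum_\ell w_\ell X_\ell/N$ be the average score of the acceptors, again with $0/0=0$. Then $F(S)=\mathbb E[V]$. If $d$ is added and accepts, the average changes by $(w_d-V)/(N+1)$. The formula therefore holds with

$$
\beta=\mathbb E\Big[\frac1{N+1}\Big],\qquad
\tau=\sum_{\ell\in S}w_\ell\, y_\ell,\qquad
y_\ell=\frac1\beta\,\mathbb E\Big[\frac{X_\ell}{N(N+1)}\Big].
$$

Since $\sum_\ell X_\ell/N\le1$, we have $\sum_\ell y_\ell\le1$. Also

$$
\beta y_\ell\le\mathbb E\Big[\frac{X_\ell}{N+1}\Big]=p_\ell\,\mathbb E\Big[\frac1{N-X_\ell+2}\Big]\le p_\ell\,\beta .
$$

So $y$, extended by zeros, is feasible for the LP, and $\tau\le L$. $\square$

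*Proof of Theorem 4.1.* By Lemma 4.2, adding a driver from $H$ never lowers $F$, so some optimal set $S^*$ contains $H$. Round the scores outside $H$ down to multiples of $\eta$, and call the resulting valuation $\tilde F$. There is at most one winner, so $\tilde F\le F\le\tilde F+\eta$.

Among the supersets of $H$ that maximize $\tilde F$, let $U$ have the least sum of indices. We claim that $U$ meets each class in an initial segment. Suppose instead that $a<b$ lie in one class, with $a\notin U$ and $b\in U$, and put $T=U\setminus\{b\}$. The two drivers have the same rounded score. Lemma 4.2, applied to the rounded instance, thus gives a number $\gamma$ with

$$
\tilde F(T\cup\{c\})-\tilde F(T)=p_c\gamma\qquad\text{for }c\in\{a,b\}.
$$

The choice of $U$ implies $\tilde F(T)<\tilde F(U)$, so $\gamma>0$. As $p_a\ge p_b$, the set $T\cup\{a\}$ is at least as good as $U$ and has a smaller sum of indices. This is a contradiction.

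The algorithm therefore examines $U$, and

$$
F(\hat S)\ge F(U)\ge\tilde F(U)\ge\tilde F(S^*)\ge\mathrm{OPT}-\delta L/2\ge(1-\delta)\,\mathrm{OPT}.
$$

There are at most $\lceil2/\delta\rceil$ classes, so at most $(n+1)^{\lceil2/\delta\rceil}$ sets are evaluated, each by (2). $\square$

## 5. Conclusion & Open Problems

The $(1-1/e)$ guarantee comes from two properties of the attenuation $1-y/3$. It is mild enough to cost a driver no more than one extra copy of itself, and strong enough to make that driver a weaker competitor than a Poisson variable of mean $y$. We have not revisited the hardness results of Ekbatani et al. or their improved guarantees for BA.

**Future directions.** The factor cannot be improved against this LP. With one rider and $n$ drivers of score $1$ and acceptance probability $1/n$, the LP value is $1$, while the optimum tends to $1-1/e$. Can a stronger relaxation beat $1-1/e$ under FA? And can the single-rider scheme be made fully polynomial?
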